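\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zp}{\Z/p\Z}
\newcommand{\ppi}{{\boldsymbol{\pi}}}
\newcommand{\ggamma}{{\boldsymbol{\gamma}}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}
\newcommand{\av}{\mathop{\overline{\mathrm{av}}}\nolimits}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
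\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{Residues of entropy and non-Wieferich primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\sloppy
\maketitle

\begin{abstract}
Kontsevich and Leinster attached to the entropy of a rational probability
distribution a residue modulo almost every prime.  These residues determine
the entropy if and only if every positive rational base other than $1$ has
infinitely many non-Wieferich primes.  We prove unconditionally that only
polylogarithmically many distributions of given length and bounded
denominator can have the same residues.  From the same estimate, we deduce
that there are infinitely many non-Wieferich primes to all but $X^{o(1)}$
of the integer bases up to $X$, and to all but $O((\log X)^2 \log\log X)$
of the prime bases.  For almost all bases, the non-Wieferich primes have
upper density close to $1$.  Moreover, the Fermat quotients of the primes
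up to $X$ span a rational vector space of dimension $\gg X/(\log X)^3$.
The proofs rest on the fact that the Taylor expansion of entropy mod~$p$ is
real relative entropy.
\end{abstract}

\tableofcontents

\section{Introduction}

The Shannon entropy $H_\R(\ppi) = -\sum \pi_i \log \pi_i$ of a distribution
with rational probabilities is either zero or transcendental.
Kontsevich~\cite{Kont} observed that it nevertheless behaves as if it had a
residue modulo almost every prime $p$.  Leinster~\cite{Lein} made this into
a theory.  He defined entropy mod~$p$, which for such a distribution is
\begin{align}
\label{eq:Hp}
H_p(\ppi) = \frac{1}{p} \Bigl( 1 - \sum \pi_i^p \Bigr) \in \Zp,
\end{align}
characterized it by the chain rule, and proved that $H_\R(\ppi) \mapsto
H_p(\ppi)$ is a well-defined additive map.

An integer can be recovered from its residues modulo the large primes.  Can
an entropy?  The question is already difficult for the uniform distribution
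on $a$ points, whose real entropy is $\log a$ and whose entropy mod~$p$ is
the Fermat quotient
\begin{align}
q_p(a) = \frac{a^{p - 1} - 1}{p} \in \Zp.
\end{align}
The prime $p$ is called \demph{Wieferich to base $a$} if $q_p(a) = 0$.
Let us call $a$ \demph{exceptional} if all but finitely many primes are
Wieferich to base $a$.  Then residues distinguish $\log a$ from $0$ just
when $a$ is not exceptional.  In fact, residues determine entropy if and
only if $1$ is the only exceptional positive rational
(Section~\ref{sec:res}).

Wieferich primes are expected to be very rare.  Yet it was only in December
2026 that Bachmann~\cite{Bach} proved that $2$ is not exceptional.  For
general bases, the known proof assumes the $abc$ conjecture~\cite{Silv}.

Our first result says that the residues come close to determining the
distribution itself.  All the results in this paper are unconditional.

\begin{thm}
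\label{thm:fibres}
Let $n \geq 1$ and $\log X \geq \max\{20, n\}$.  Let $Z$ be a set of
distributions on $n + 1$ points, each having positive rational
probabilities with a common denominator at most $X$.  If $H_p$ is constant
on $Z$ for every sufficiently large prime $p$, then $|Z| \leq (2 \log X)^{50
n^2 (n + 1)}$.
\end{thm}

The estimate behind this theorem settles the question of non-Wieferich
primes for almost all bases.

\begin{thm}
\label{thm:wief}
There is an absolute constant $C$ such that for all sufficiently large $X$:
\begin{enumerate}
\item
\label{part:ints}
the number of exceptional positive integers $a \leq X$ is at most
\[
\exp\bigl( C (\log X)^{2/3} (\log\log X)^{1/3} \bigr);
\]

\item
\label{part:primes}
the number of exceptional primes $a \leq X$ is at most $C (\log X)^2
\log\log X$;

\item
\label{part:density}
for each $\varepsilon \in (0, 1)$, the non-Wieferich primes to base $a$
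have upper density greater than $1 - \varepsilon$ for all but at most
\[
\exp\bigl( C (\log X)^{3/4} (\log (2/\varepsilon))^{1/4} \bigr)
\]
positive integers $a \leq X$.
\end{enumerate}
\end{thm}

It also gives linear independence.  Families of residues, taken up to
finitely many changes, form the $\Q$-algebra $\Ad = \prod_p \Zp \big/
\bigoplus_p \Zp$.  The \demph{finite logarithm} of $a$ is $\log_\Ad a =
(q_p(a))_p \in \Ad$.  If residues determine entropy then the finite
logarithms of the primes up to $X$ are linearly independent, so they span a
space of dimension about $X/\log X$.  We obtain this up to a factor of
order $(\log X)^2$.

\begin{thm}
\label{thm:dim}
There is an absolute constant $c > 0$ such that for all sufficiently large
$X$, the finite logarithms of the primes up to $X$ span a $\Q$-linear
subspace of $\Ad$ of dimension at least $cX/(\log X)^3$.
\end{thm}

We do not prove that residues always determine entropy.  Our theorems bound
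the number of exceptions, and they do not decide the status of any one base
chosen in advance.

The proofs use two features of entropy mod~$p$.  First, it is given by a
polynomial $h_p$ of degree at most $p$.  Second, apart from its constant
term, the Taylor expansion of $h_p$ at $\ppi$ agrees in degrees less than
$p$ with a power series that does not depend on $p$.  That series is the
real relative entropy $D(\ppi \,\|\, w)$ (Section~\ref{sec:rel}).

Here is the argument in outline, for distributions $(1 - \pi, \pi)$ on two
points.  The polynomials $F(z, w, u)$ of degree less than $L$ in $w$ and
less than $\nu$ in each of $z$ and $u$ form a space of dimension $L\nu^2$.
For each distribution in a finite set $Z$, substitute $\pi$ for $z$ and the
relative entropy for $u$, and record the first $3L$ Taylor coefficients at
$w = \pi$.  This gives a rational matrix.  If $H_p$ has constant value $c$
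on $Z$, then modulo $p$ we have merely recorded Taylor coefficients of the
single polynomial
\begin{align}
\label{eq:stepanov}
F\bigl( w^p, w, h_p(w) - c \bigr),
\end{align}
whose degree is less than $L + 2p\nu$.  So the rank mod~$p$ is far below
$L\nu^2$ for every prime between $3L$ and about $L\nu/4$.  If $Z$ is large,
however, the rank over $\Q$ is close to $L\nu^2$.  A nonzero minor of
maximal size is then divisible by high powers of all these primes.  When
$\nu$ is much larger than $\log X$, the minor is too small for that to be
possible.

We state the general estimate and construct the matrix in
Section~\ref{sec:sep}.  Its rank is bounded above mod~$p$ in
Section~\ref{sec:modp} and below over $\Q$ in Section~\ref{sec:Q}, and the
two bounds are compared in Section~\ref{sec:det}.  The consequences for
Fermat quotients are drawn in Section~\ref{sec:wief}.  There, the small
size of the exceptional set comes from using distributions on many points.

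\paragraph{Related work}
Entropy mod~$p$ on two points is Kontsevich's finite
logarithm polynomial~\cite{Kont}, studied further by Elbaz-Vincent and
Gangl~\cite{EVG}.  The definition for any number of points, the residue map
and the polynomial formula are in Sections~3, 7 and~8 of~\cite{Lein}.  For
background on irrationality questions in $\Ad$, see Matsusaka and
Seki~\cite{MaSe}.

Silverman~\cite{Silv} deduced from the $abc$ conjecture that no base other
than $1$ is exceptional, and Graves and Murty~\cite{GrMu} extended this to
certain arithmetic progressions.  Bachmann's theorem for base
$2$~\cite{Bach} adapts a determinant method of Matsusaka~\cite{Mats}.
Ogarko~\cite{Ogar} refined it to show that the non-Wieferich primes to base
$2$ have lower density greater than $1/3$.  These arguments use a
particular harmonic sum for $q_p(2)$ and a numerical comparison of
constants.  For a general base, Jaswal~\cite{Jasw} showed that the exponent
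of $p$ in $a^{p - 1} - 1$ is $O_\delta(\log a)$ outside a set of primes of
upper density $\delta$; as he notes, this does not separate exponent $1$
from exponent $2$.  Bourgain, Ford, Konyagin and Shparlinski~\cite{BFKS}
proved nonvanishing results in which the base grows with $p$.  We know of
no earlier unconditional proof that infinitely many prime bases are
non-exceptional, or that the finite logarithms span an infinite-dimensional
space.

Several ideas in the proof have precedents.  Polynomials of the
form~\eqref{eq:stepanov} were used for one prime at a time by
Mit'kin~\cite{Mitk} and Heath-Brown~\cite{HB}, in applications of
Stepanov's method.  Making one determinant lose rank modulo many primes is
the principle of~\cite{Mats} and~\cite{Bach}.  Combining congruences at
almost all primes with Diophantine approximation goes back at least to the
Chudnovskys~\cite{Chud}; see also Bost~\cite{Bost}.  Our Wronskian argument
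is of the kind used to prove Shidlovsky's lemma (compare Bertrand and
Beukers~\cite{BeBe}).  The reduction to a curve is the usual upper bound
for multi-point Seshadri constants.

\paragraph{Conventions}
The letter $p$ always stands for a prime, and densities are natural
densities relative to the set of primes.  For a bounded real sequence
$(y_p)$, defined for all large $p$, we write $\av(y_p)$ for the limit
superior as $P \to \infty$ of its average over $p \leq P$.  By the prime
number theorem,
\begin{align}
\label{eq:av}
\av(y_p) = \limsup_{P \to \infty} \frac{1}{P} \sum_{p \leq P} y_p \log p.
\end{align}
Constants implied by $\ll$ and $\gg$ are absolute.

\section{Residues and Fermat quotients}
\label{sec:res}

Write $\Delta_n$ for the set of tuples $\ppi = (\pi_0, \ldots, \pi_n)$ of
positive rationals with sum $1$.  The \demph{denominator} of $\ppi$ is the
least positive integer $d$ such that every $d\pi_i$ is an integer.  For $p
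> d$, each $\pi_i$ is a unit at $p$.  Formula~\eqref{eq:Hp} then agrees
with the definition in~\cite{Lein}, because $\pi_i^p$ modulo $p^2$ depends
only on $\pi_i$ modulo $p$.

The Fermat quotient is defined on all rationals that are units at $p$, and
it satisfies $q_p(ab) = q_p(a) + q_p(b)$.

\begin{lemma}
\label{lemma:Hq}
Let $a_0, \ldots, a_n$ be positive integers with sum $s$, and put $\pi_i =
a_i/s$.  Then for all $p > s$,
\begin{align}
H_p(\ppi) = - \sum_{i = 0}^n \pi_i q_p(\pi_i)
= q_p(s) - \frac{1}{s} \sum_{i = 0}^n a_i q_p(a_i).
\end{align}
\end{lemma}

\begin{proof}
The first equation holds because $1 - \sum \pi_i^p = \sum \pi_i (1 -
\pi_i^{p - 1})$, and the second because $q_p(\pi_i) = q_p(a_i) - q_p(s)$.
\end{proof}

\begin{propn}
The following are equivalent:
\begin{enumerate}
\item
whenever $\ppi \in \Delta_n$ and $\ggamma \in \Delta_{n'}$ (with $n, n'
\geq 0$) satisfy $H_p(\ppi) = H_p(\ggamma)$ for all large $p$, then
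$H_\R(\ppi) = H_\R(\ggamma)$;

\item
no positive rational other than $1$ is exceptional.
\end{enumerate}
\end{propn}

\begin{proof}
If $a/b$ is exceptional then the uniform distributions on $a$ and $b$
points have the same entropy mod~$p$ for all large $p$.  So~(i) implies
that $a = b$.

Conversely, let $N$ be a common denominator for $\ppi$ and $\ggamma$, and
put $a = \prod \pi_i^{-N\pi_i} \prod \gamma_j^{N\gamma_j}$.  Then
$H_\R(\ppi) - H_\R(\ggamma) = (\log a)/N$, while $H_p(\ppi) - H_p(\ggamma)
= q_p(a)/N$ for large $p$, by Lemma~\ref{lemma:Hq}.  Hence~(ii)
implies~(i).
\end{proof}

\section{Relative entropy}
\label{sec:rel}

From now on, $n \geq 1$.  We regard $\ppi \in \Delta_n$ as the point
$(\pi_1, \ldots, \pi_n)$ of affine $n$-space.  We use coordinates $w =
(w_1, \ldots, w_n)$ and local coordinates $x = w - \ppi$, and we put
\begin{align}
w_0 = 1 - w_1 - \cdots - w_n,
\qquad
x_0 = - x_1 - \cdots - x_n.
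\end{align}
The polynomial
\begin{align}
h_p(w) = \frac{1}{p} \Bigl( 1 - \sum_{i = 0}^n w_i^p \Bigr)
\end{align}
has integer coefficients and degree at most $p$, and $h_p(\ppi)$ reduces
mod~$p$ to $H_p(\ppi)$.

Over $\R$, the \demph{relative entropy} of $\ppi$ with respect to a
distribution $w$ is $D(\ppi \,\|\, w) = \sum_{i = 0}^n \pi_i \log(\pi_i /
w_i)$.  Gibbs' inequality states that it is strictly positive when $w \neq
\ppi$.  Its Taylor series at $w = \ppi$ is
\begin{align}
\label{eq:D}
D_\ppi(x)
= - \sum_{i = 0}^n \pi_i \log \Bigl( 1 + \frac{x_i}{\pi_i} \Bigr)
= \sum_{t = 1}^\infty \frac{(-1)^t}{t} \sum_{i = 0}^n \pi_i^{1 - t} x_i^t,
\end{align}
which has rational coefficients.

\begin{propn}
\label{propn:taylor}
Let $\ppi \in \Delta_n$, and let $p$ be greater than its denominator.  Then
in all total degrees less than $p$,
\begin{align}
h_p(\ppi + x) - H_p(\ppi) \equiv D_\ppi(x) \pmod{p}.
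\end{align}
\end{propn}

\begin{proof}
The constant terms are both zero.  For $1 \leq t < p$, the part of
$h_p(\ppi + x)$ of degree $t$ is
\begin{align}
- \frac{1}{p} \binom{p}{t} \sum_{i = 0}^n \pi_i^{p - t} x_i^t.
\end{align}
Now use the congruences $\frac{1}{p} \binom{p}{t} \equiv (-1)^{t - 1}/t$
and $\pi_i^p \equiv \pi_i$.
\end{proof}

\begin{example}
For a fair coin, $D_\ppi(x) = -\frac{1}{2} \log(1 - 4x^2) = 2x^2 + 4x^4 +
\cdots$.  On the other hand,
\begin{align}
h_5\bigl( \tfrac{1}{2} + x \bigr)
= \tfrac{3}{16} - \tfrac{1}{2} x^2 - x^4
\equiv 3 + 2x^2 + 4x^4 \pmod{5},
\end{align}
and the constant term is $q_5(2) = 3$.
\end{example}

\section{The separation theorem}
\label{sec:sep}

Our main estimate says that for most $p$, entropy mod~$p$ is far from
constant on any sufficiently large set of distributions.  More generally,
it is far from every linear combination of a few functions fixed in
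advance.

\begin{thm}
\label{thm:sep}
Let $n, k \geq 1$ and $T \geq \max\{20, n\}$ be integers.  Let $Z \subseteq
\Delta_n$ be a set of distributions, each with denominator at most $e^T$,
and let $g_1, \ldots, g_k \colon Z \to \Z$ be any functions.  For $p >
e^T$, let $m_p(Z)$ be the greatest cardinality of a subset of $Z$ on which
$H_p$ is equal to some $\Zp$-linear combination of $g_1, \ldots, g_k$.
Then
\begin{align}
\av\bigl( m_p(Z) \bigr) \leq \frac{5|Z|}{T} + T^{50 n^2 (n + k)}.
\end{align}
\end{thm}

Both the subset and the linear combination are allowed to depend on $p$.

\emph{Until the end of Section~\ref{sec:det}}, we keep the hypotheses of
the theorem, with $Z$ nonempty.  Put
\begin{align}
\label{eq:params}
m = n + k,
\qquad
\nu = T^{7n},
\qquad
R = m\nu,
\qquad
r = \nu \binom{R + \nu + m}{m}.
\end{align}
There will be one further integer parameter $L$.  It tends to infinity with
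all the other data fixed, and terms written $O(\cdot)$ or $o(\cdot)$ may
depend on those data.

By a \demph{monomial function} of degree $t$, we mean a product of $t$ of
the $m$ functions $\pi_1, \ldots, \pi_n, g_1, \ldots, g_k$ on $Z$, with
repetition allowed.  For $U \subseteq Z$, let $P_t(U)$ be the $\Q$-vector
space of functions on $U$ spanned by the monomial functions of degree at
most $t$.  Write $\rho_U(t)$ for its dimension.  Then $\rho_U(t) \leq
\binom{t + m}{m}$.  We also need a standard bound on the growth of Hilbert
functions.

\begin{lemma}
\label{lemma:growth}
$\rho_Z(R + \nu) \leq 3 \rho_Z(R)$.
\end{lemma}

\begin{proof}
Order the monomials in $m$ variables first by degree and then
lexicographically.  Call a monomial standard if the function it defines on
$Z$ is not a linear combination of those defined by earlier monomials.
Every divisor of a standard monomial is standard.  The set $\Sigma_t$ of
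exponent vectors of standard monomials of degree at most $t$ has
$\rho_Z(t)$ elements.  Hence
\begin{align*}
(t + 1) \rho_Z(t + 1)
&= \sum_{a \in \Sigma_{t + 1}} (t + 1 - |a|)
 + \sum_{a \in \Sigma_{t + 1}} \sum_{i = 1}^m a_i \\
&\leq \sum_{b \in \Sigma_t} (t + 1 - |b|)
 + \sum_{b \in \Sigma_t} \sum_{i = 1}^m (b_i + 1)
= (t + 1 + m) \rho_Z(t).
\end{align*}
It follows that $\rho_Z(R + \nu)/\rho_Z(R) \leq (1 + m/R)^\nu < 3$.
\end{proof}

Let $\FF$ be the vector space of expressions
\begin{align}
F = \sum_{|\alpha| \leq L} \ \sum_{0 \leq b < \nu} f_{\alpha, b} \,
w^\alpha u^b
\qquad
\bigl( f_{\alpha, b} \in P_R(Z) \bigr),
\end{align}
where $\alpha$ is a multi-index and $u$ is a new variable.  Its dimension
is
\begin{align}
\label{eq:M}
M = \binom{L + n}{n} \nu \rho_Z(R).
\end{align}
We fix a basis of $\FF$ consisting of elements $f w^\alpha u^b$ in which
$f$ is a monomial function of degree at most $R$.

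Evaluating the coefficients of $F$ at $\ppi \in Z$ gives a polynomial
$F_\ppi(w, u)$ over $\Q$.  Substituting relative entropy for $u$ then gives
a power series
\begin{align}
\widehat{F}_\ppi(x) = F_\ppi\bigl( \ppi + x, D_\ppi(x) \bigr).
\end{align}

\begin{defn}
The matrix $\Phi$ has one column for each basis element $F$ of $\FF$, and
one row for each pair $(\ppi, \beta)$ in which $\ppi \in Z$ and $\beta$ is a
multi-index with $|\beta| < 3L$.  The corresponding entry is the
coefficient of $x^\beta$ in $\widehat{F}_\ppi(x)$.  The row $(\ppi, \beta)$
is said to lie \demph{over} $\ppi$.
\end{defn}

It is important that the next bound grows much more slowly with $T$ than
$\nu^{1/n}$ does.

\begin{lemma}
\label{lemma:size}
For large $L$, each row of $\Phi$ can be multiplied by a positive integer
with no prime factor greater than $3L$ so that its entries become integers
of absolute value at most $\exp(10 T^2 L)$.
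\end{lemma}

\begin{proof}
Consider a row $(\ppi, \beta)$, and write $\pi_i = a_i/d$, where $d$ is the
denominator of $\ppi$.  By~\eqref{eq:D}, the part of $D_\ppi$ of degree $t$
becomes integral on multiplying by $t (a_0 \cdots a_n)^t$.  A term of
$D_\ppi^b$ of degree less than $3L$ comes from parts of degrees $t_1 \geq
\cdots \geq t_b \geq 1$ with sum less than $3L$, and then $t_j \leq 3L/j$
for each $j$.  So the row becomes integral on multiplying by
\begin{align}
d^{L + R} (a_0 \cdots a_n)^{3L}
\prod_{j = 1}^\nu \lcm\bigl( 1, \ldots, \lfloor 3L/j \rfloor \bigr).
\end{align}
For large $L$, this number has no prime factor greater than $3L$.  By the
prime number theorem, its logarithm is at most
\[
\bigl( (3n + 4) T + 3 + 3 \log \nu + o(1) \bigr) L.
\]

On the complex polydisc $|x_1|, \ldots, |x_n| \leq 1/(2nd)$, we have
$|x_i/\pi_i| \leq 1/2$ and $|\pi_i + x_i| \leq 1$ for $0 \leq i \leq n$.
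In particular, $|D_\ppi(x)| \leq 1$ there.  By Cauchy's estimate, the
entries of the original row are $O\bigl( (2nd)^{3L} \bigr)$.  The result
follows, since
\begin{align}
(3n + 7) T + \bigl( 3 + 3 \log (2n) \bigr) + 21 n \log T
\leq 4T^2 + T^2 + 4T^2
\end{align}
when $T \geq \max\{20, n\}$.
\end{proof}

\section{The rank modulo a prime}
\label{sec:modp}

This is the only part of the proof in which entropy mod~$p$ is used.

\begin{propn}
\label{propn:modp}
Let $p > \max\{3L, e^T\}$.  Let $U$ be a subset of $Z$ on which $H_p$ is
equal to a $\Zp$-linear combination $g$ of $g_1, \ldots, g_k$.  Then the
rows of $\Phi$ lying over $U$ have rank at most $3 p^n \rho_Z(R)$ modulo
$p$.
\end{propn}

\begin{proof}
We work over $\Zp$, and show that the columns of this submatrix lie in a
space of the stated dimension.  Take a basis element $f w^\alpha u^b$ and
$\ppi \in U$.  Since $|\beta| < p$, Proposition~\ref{propn:taylor} shows
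that the entry in row $(\ppi, \beta)$ is the coefficient of $(w -
\ppi)^\beta$ in the polynomial
\begin{align}
\label{eq:column}
f(\ppi) \, w^\alpha \bigl( h_p(w) - g(\ppi) \bigr)^b
=
\sum_{j = 0}^b \binom{b}{j} f(\ppi) \bigl( -g(\ppi) \bigr)^{b - j}
w^\alpha h_p(w)^j.
\end{align}
Since $w_i^p - \pi_i = (w_i - \pi_i)^p$, this coefficient is unchanged if
we repeatedly replace $w_i^p$ by $\pi_i$, for $1 \leq i \leq n$.

The polynomial $w^\alpha h_p(w)^j$ has degree less than $p(j + 1)$, so each
of its monomials admits at most $j$ replacements.  After making them
all, \eqref{eq:column} becomes a linear combination of expressions
$f'(\ppi) w^\gamma$, with coefficients independent of $\ppi$.  Here $\gamma
\in \{0, \ldots, p - 1\}^n$, and $f'$ is a monomial function of degree at
most $R + (b - j) + j \leq R + \nu$.

Thus every column lies in the span of the vectors
\begin{align}
(\ppi, \beta) \mapsto
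f'(\ppi) \cdot
\bigl( \text{coefficient of } (w - \ppi)^\beta \text{ in } w^\gamma \bigr).
\end{align}
There are $p^n$ choices of $\gamma$.  The functions $f'$ span a space of
dimension at most $\rho_Z(R + \nu)$, since reduction mod~$p$ cannot
increase rank.  Now apply Lemma~\ref{lemma:growth}.
\end{proof}

\section{The rank over the rationals}
\label{sec:Q}

To show that $\Phi$ has large rank, we bound the number of points at which
a nonzero $F_\ppi$ can give a series $\widehat{F}_\ppi$ vanishing to high
order.  The set $Z$ is arbitrary, and need not be in general position.  We
deal with this by restricting to a curve that contains many of its points.

\begin{lemma}
\label{lemma:curve}
Let $B$ be a finite subset of $\PP^n(\CC)$ with $|B| > r^n$.  Then there is
an irreducible curve $Y \subseteq \PP^n(\CC)$ such that $\sum_{z \in B}
\mult_z Y > r \deg Y$.
\end{lemma}

\begin{proof}
If $n = 1$, take $Y = \PP^1$.  Otherwise, we use Kleiman's theorem
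(Theorem~1.4.9 of~\cite{Laza}): on a projective variety, a divisor that has
nonnegative intersection number with every irreducible curve has
nonnegative top self-intersection.

Blow up the points of $B$.  Let $\Lambda$ be the pullback of a hyperplane,
and $E_z$ the exceptional divisor over $z$.  The divisor $r\Lambda - \sum
E_z$ has top self-intersection $r^n - |B| < 0$, so it has negative
intersection number with some irreducible curve.  Its intersection number
with a curve inside one of the $E_z$ is positive.  So the curve is the
strict transform of a curve $Y \subseteq \PP^n$, and the intersection
number is $r \deg Y - \sum \mult_z Y$.
\end{proof}

Write $\ord$ for the least total degree of a nonzero term of a power
series, with $\ord 0 = \infty$.

\begin{propn}
\label{propn:zero}
For all sufficiently large $L$ and all $F \in \FF$, the set
\begin{align}
B = \bigl\{ \ppi \in Z : F_\ppi \neq 0 \text{ and }
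\ord \widehat{F}_\ppi \geq 3L \bigr\}
\end{align}
has at most $r^n$ elements.
\end{propn}

\begin{proof}
For each subset of $Z$ with more than $r^n$ elements, fix once and for all
a curve as in Lemma~\ref{lemma:curve}, together with a nonzero rational
vector field on its normalization.  Suppose that $|B| > r^n$, and let $Y$
and $\partial$ be the curve and vector field chosen for $B$.  We will bound
$L$ in terms of $B$, $Y$, $\partial$ and $r$.  This is enough, since $Z$
has only finitely many subsets.

\emph{Step 1: differentiating $F$.}
The polynomial $F_\ppi$ might vanish identically for $w \in Y$, so we first
modify it.  For $1 \leq i \leq n$, put
\begin{align}
\theta_i = w_0 w_i \frac{\partial}{\partial w_i}
+ (\pi_0 w_i - \pi_i w_0) \frac{\partial}{\partial u}.
\end{align}
When $D(\ppi \,\|\, w)$ is substituted for $u$, this operator becomes $w_0
w_i \, \partial/\partial w_i$.  So it lowers $\ord \widehat{F}_\ppi$ by at
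most $1$.  It raises the degree in $w$ by at most $1$.  It also preserves
the following property, which $F$ has:
\begin{equation}
\label{eq:shape}
\text{the degree in $u$ is less than $\nu$, and the coefficient of each
$w^\alpha u^b$ is in $P_{R + \nu - b}(Z)$.}
\end{equation}

Let $\ppi \in B$.  Decompose $F_\ppi(\ppi + x, u)$ into parts homogeneous
in $x$, and let $Q$ be the lowest nonzero part, of degree $t \leq L$, say.
Suppose that $t \geq 1$.  Since $\pi_0 w_i - \pi_i w_0$ vanishes at $w =
\ppi$, the polynomial $(\theta_i F)_\ppi$ has no terms of degree less than
$t - 1$ in $x$, and its part of degree $t - 1$ is $\pi_0 \pi_i \, \partial
Q/\partial x_i$.  This is nonzero for some $i$.  By induction, some
composite of $t$ of the operators $\theta_i$ takes $F$ to an expression $G$
such that $G_\ppi(\ppi, u) \neq 0$ in $\Q[u]$.

Now consider the span of all expressions obtained from $F$ by applying at
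most $L$ of the operators $\theta_i$.  A vector space over $\Q$ is not a
finite union of proper subspaces, so this span contains a single $G$ such
that
\begin{align}
\label{eq:G}
G_\ppi(\ppi, u) \neq 0
\quad\text{and}\quad
\ord \widehat{G}_\ppi \geq 2L
\qquad
\text{for all } \ppi \in B.
\end{align}
It satisfies~\eqref{eq:shape} and has degree at most $2L$ in $w$.

\emph{Step 2: a space of functions on the curve.}
Let $\widetilde{Y}$ be the normalization of $Y$.  Since $Y$ meets $B$, each
of $w_0, \ldots, w_n$ is a nonzero rational function on $\widetilde{Y}$.
Remove their zeros and poles to obtain a Riemann surface $Y^\circ$.  On its
universal cover, choose holomorphic logarithms $\ell_i$ of $w_i$.  For
$\ppi \in Z$ and $c \in \CC$, define a holomorphic function on the cover by
\begin{align}
\psi_{\ppi, c} = G_\ppi \Bigl( w, \ c - \sum_{i = 0}^n \pi_i \ell_i \Bigr).
\end{align}
Let $\EE$ be the complex vector space that these functions span, and put $s
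= \dim \EE$.

Expanding and using~\eqref{eq:shape}, we can write $\psi_{\ppi, c} = \sum
f(\ppi) c^b \chi_{f, b}$, where $f$ runs over a basis of $P_{R + \nu}(Z)$,
$0 \leq b < \nu$, and the functions $\chi_{f, b}$ do not depend on $\ppi$
or $c$.  Hence $s \leq \nu \rho_Z(R + \nu) \leq r$.

A deck transformation $\sigma$ adds a constant to each $\ell_i$.  So it
sends $\psi_{\ppi, c}$ to $\psi_{\ppi, c + c'}$, where $c'$ depends only on
$\sigma$ and $\ppi$.  Since $\psi_{\ppi, c}$ is a polynomial in $c$ of
degree less than $\nu$, it is killed by $(\sigma - 1)^\nu$.  Thus $\sigma$
acts on $\EE$ with determinant $1$.

\emph{Step 3: functions with zeros of high order.}
Let $y \in Y^\circ$ lie over a point $\ppi \in B$, and put $e_y = \min_i
\ord_y (w_i - \pi_i)$.  For fixed $\ppi$, the sum of the numbers $e_y$ is
$\mult_\ppi Y$.  Choose a lift of $y$ to the cover, and let $c$ be the
value there of $\sum \pi_i \ell_i$.  Near the lift, $\psi_{\ppi, c} =
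\widehat{G}_\ppi(w - \ppi)$, which vanishes to order at least $2L e_y$.

We claim that $\psi_{\ppi, c}$ is not identically zero.  Since $\mult_\ppi
Y \leq \deg Y$, the curve $Y$ contains a second point $\ggamma$ of $B$.
Let $d$ be the denominator of $\ppi$.  Gibbs' inequality $D(\ppi \,\|\,
\ggamma) > 0$ says that the rational function $\prod_{i = 0}^n w_i^{d\pi_i}$
takes different values at $\ppi$ and $\ggamma$.  This function is therefore
nonconstant on $\widetilde{Y}$, so it has a zero.  Continuation around that
zero adds a nonzero constant to $\sum \pi_i \ell_i$.  So if $\psi_{\ppi,
c}$ were identically zero, then $G_\ppi(\ppi, u)$ would have infinitely
many roots, contradicting~\eqref{eq:G}.

\emph{Step 4: the Wronskian.}
Take a basis $\psi_1, \ldots, \psi_s$ of $\EE$, and put
\begin{align}
W = \det\bigl( \partial^{i - 1} \psi_j \bigr)_{1 \leq i, j \leq s}.
\end{align}
This is nonzero, and a change of basis multiplies it by a nonzero constant.
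By Step~2, it is a single-valued meromorphic function on $Y^\circ$.

Let $\Sigma \subseteq \widetilde{Y}$ be the finite set consisting of the
points outside $Y^\circ$, the poles of $\partial$, and the points over $B$.
Then $W$ is holomorphic outside $\Sigma$.  Choose $\kappa \geq 1$ greater
than the order of every pole of $\partial$.

For $y \in \Sigma$, let $\tau$ be a local parameter, and put
\[
o_y = \max\{0, -\ord_y w_1, \ldots, -\ord_y w_n\},
\]
so that $\sum o_y = \deg Y$.  Near $y$, each element of $\EE$ is a
polynomial in $\log \tau$ whose coefficients are meromorphic of order at
least $-2L o_y$.  Each application of $\partial$ lowers this bound by at
most $\kappa$.  So $W$ is also a polynomial in $\log \tau$ with meromorphic
coefficients.  Being single-valued, it is meromorphic at $y$, and
\begin{align}
\ord_y W \geq - 2L s o_y - \kappa s^2.
\end{align}
If $y$ lies over $B$ then $o_y = 0$, and we can take the function in Step~3
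as the first element of the basis.  This gives the stronger bound
\begin{align}
\ord_y W \geq 2L e_y - \kappa s^2.
\end{align}
The orders of a nonzero meromorphic function on $\widetilde{Y}$ sum to
zero.  Since $s \leq r$, we conclude that
\begin{align}
2L \Bigl( \sum_{\ppi \in B} \mult_\ppi Y - r \deg Y \Bigr)
\leq \kappa r^2 |\Sigma|.
\end{align}
The bracket is a positive integer, so this is the required bound on $L$.
\end{proof}

To turn this into a statement about rank, we exclude sets $Z$ in which some
subset is unusually degenerate.

\begin{defn}
The set $Z$ is \demph{balanced} if $\rho_U(R)/|U| \geq \rho_Z(R)/|Z|$ for
every nonempty $U \subseteq Z$.
\end{defn}

\begin{lemma}
\label{lemma:rank}
Suppose that $Z$ is balanced and $L$ is large.  Then for every $U \subseteq
Z$, the rows of $\Phi$ lying over $U$ have rank at least $M (|U| -
r^n)/|Z|$.
\end{lemma}

\begin{proof}
The rank is the codimension in $\FF$ of the subspace
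\begin{align}
K = \bigl\{ F \in \FF : \ord \widehat{F}_\ppi \geq 3L \text{ for all }
\ppi \in U \bigr\}.
\end{align}
Let $U'$ be the set of $\ppi \in U$ such that $F_\ppi = 0$ for every $F \in
K$.  Since $K$ is not a finite union of proper subspaces, some $F \in K$
has $F_\ppi \neq 0$ for all $\ppi \in U \setminus U'$.  By
Proposition~\ref{propn:zero}, $|U'| \geq |U| - r^n$.

Restricting the coefficients of $F$ to $U'$ is a linear map on $\FF$ that
vanishes on $K$.  Its rank is $M \rho_{U'}(R)/\rho_Z(R)$, which is at least
$M |U'|/|Z|$ because $Z$ is balanced.
\end{proof}

\section{The determinant}
\label{sec:det}

The subset on which $H_p$ is degenerate varies with $p$, whereas we want
one minor of $\Phi$ to serve for many primes.  We therefore choose its rows
to be spread evenly over $Z$.

\begin{propn}
\label{propn:balanced}
If $Z$ is balanced and $|Z| \geq T r^n$, then $\av(m_p(Z)) \leq 5|Z|/T$.
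\end{propn}

\begin{proof}
Write $V = |Z|$.  Let $P$ be large, and put
\begin{align}
L = \lfloor P/T^4 \rfloor,
\qquad
\mu = \lfloor M/(TV) \rfloor.
\end{align}
Among the linearly independent sets of rows of $\Phi$ having at most $\mu$
rows over each point, choose one that is maximal under inclusion.  Call it
$I$, and put $N = |I|$.  Then $N \leq \mu V \leq M/T$.

Let $U$ be the set of points over which $I$ has fewer than $\mu$ rows.  By
maximality, every row over $U$ is in the span of $I$.  So
Lemma~\ref{lemma:rank} gives $M (|U| - r^n)/V \leq M/T$, and therefore
\begin{align}
\label{eq:U}
|U| \leq V/T + r^n \leq 2V/T.
\end{align}

Rescale the rows as in Lemma~\ref{lemma:size}.  Choose $N$ columns that,
together with the rows in $I$, give a nonzero minor $\Omega \in \Z$.  Since
$\log N = O(\log L)$ and $10 T^2 < T^3$, we have
\begin{align}
\label{eq:upper}
\log |\Omega| \leq \log N! + 10 T^2 L N \leq T^3 L N \leq \mu V P/T
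\end{align}
for large $P$.

Now let $3L < p \leq P$, and take a subset of $Z$ of cardinality $m_p(Z)$
on which $H_p$ is a linear combination of $g_1, \ldots, g_k$.
By~\eqref{eq:U}, at least $\mu (m_p(Z) - 2V/T)$ of the rows in $I$ lie over
this subset.  By Proposition~\ref{propn:modp}, these rows have rank at most
$3 P^n \rho_Z(R)$ modulo $p$.  By~\eqref{eq:params} and~\eqref{eq:M}, for
large $P$,
\begin{align}
\frac{3 P^n \rho_Z(R)}{\mu V}
= \bigl( 1 + o(1) \bigr) \frac{3 \, n! \, T^{4n + 1}}{\nu}
\leq \frac{T^{5n + 1}}{T^{7n}}
\leq \frac{1}{T},
\end{align}
where we used $3 \, n! \leq 3 T^{n - 1} < T^n$.

The $p$-adic valuation of the determinant of an integer matrix is at least
the corank of the matrix mod~$p$.  Hence
\begin{align}
v_p(\Omega) \geq \mu V \Bigl( \frac{m_p(Z)}{V} - \frac{3}{T} \Bigr).
\end{align}
Multiplying by $\log p$, summing, and comparing with~\eqref{eq:upper} gives
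\begin{align}
\sum_{3L < p \leq P} \Bigl( \frac{m_p(Z)}{V} - \frac{3}{T} \Bigr) \log p
\leq \frac{P}{T}.
\end{align}
Also, $m_p(Z)/V \leq 1$ and $\sum_{p \leq 3L} \log p \leq P/T$ for large
$P$.  So by~\eqref{eq:av} and the prime number theorem, $\av(m_p(Z))/V \leq
3/T + 1/T + 1/T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Suppose that $|Z| \geq T r^{n + 1}$.  Choose a nonempty subset $Z_1
\subseteq Z$ minimizing $\rho_{Z_1}(R)/|Z_1|$.  It is balanced, and
\begin{align}
\frac{1}{|Z_1|} \leq \frac{\rho_{Z_1}(R)}{|Z_1|}
\leq \frac{\rho_Z(R)}{|Z|} \leq \frac{r}{|Z|},
\end{align}
so $|Z_1| \geq T r^n$.  Remove $Z_1$ and repeat.  In this way, any $Z$ is
partitioned into sets to which Proposition~\ref{propn:balanced} applies,
together with a remainder of fewer than $T r^{n + 1}$ points.  Both $m_p$
and $\av$ are subadditive, so
\begin{align}
\av\bigl( m_p(Z) \bigr) \leq 5|Z|/T + T r^{n + 1}.
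\end{align}
Finally, $r \leq \nu \bigl( e (2\nu + 1) \bigr)^m \leq \nu^{3m} =
T^{21nm}$, which gives $T r^{n + 1} \leq T^{50 n^2 m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibres}]
Apply Theorem~\ref{thm:sep} with $k = 1$, $g_1 = 1$ and $T = \lceil \log X
\rceil$.  We have $m_p(Z) = |Z|$ for all large $p$, so $\frac{3}{4} |Z|
\leq T^{50 n^2 (n + 1)}$.  Since $T \leq \frac{21}{20} \log X$, the result
follows.
\end{proof}

\begin{remark}
Rational distributions with the same real entropy have the same residues
(\cite{Lein}, Section~7).  So Theorem~\ref{thm:fibres} also gives a
polylogarithmic bound for the number of rational points of bounded
denominator on a level set of real entropy.  Bounds of this shape for sets
defined using the real logarithm are the subject of Wilkie's conjecture,
proved by Binyamini, Novikov and Zak~\cite{BNZ} by different means.
\end{remark}

\section{Non-Wieferich primes}
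\label{sec:wief}

We now pass from entropies to Fermat quotients.  If a set $A$ of integers
is not too sparse, then many tuples of its elements have the same sum.
Dividing by that sum gives many distributions, whose entropies mod~$p$ are
controlled by the values of $q_p$ on $A$.

\begin{propn}
\label{propn:A}
Let $A$ be a nonempty set of positive integers not exceeding $X$.  Let $k
\geq 0$, and let $c_1, \ldots, c_k \colon A \to \Z$ be any functions.  For
$p > X$, let $\delta_p$ be the greatest proportion of $A$ on which $q_p$ is
equal to some $\Zp$-linear combination of $c_1, \ldots, c_k$.  Let $n \geq
1$ and $T$ be integers such that
\begin{align}
T \geq \max\bigl\{ 20, \ n, \ \log((n + 1) X) \bigr\},
\qquad
\av\bigl( \delta_p^{n + 1} \bigr) \geq 10/T.
\end{align}
Then
\begin{align}
\label{eq:A}
\log |A| \leq \frac{\log X}{n} + 50 n (n + k + 2) \log T.
\end{align}
\end{propn}

\begin{proof}
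For each positive integer $s \leq (n + 1) X$, put
\begin{align}
Z_s = \bigl\{ (a_0/s, \ldots, a_n/s) : a_i \in A, \
a_0 + \cdots + a_n = s \bigr\} \subseteq \Delta_n.
\end{align}
Then $\sum_s |Z_s| = |A|^{n + 1}$.  Equip $Z_s$ with the $k + 1$ functions
\begin{align}
1, \quad \sum_{i = 0}^n a_i c_1(a_i), \quad \ldots, \quad
\sum_{i = 0}^n a_i c_k(a_i).
\end{align}
Let $p > (n + 1) X$, and let $A_p \subseteq A$ be a set of $\delta_p |A|$
elements on which $q_p$ is a linear combination of $c_1, \ldots, c_k$.  By
Lemma~\ref{lemma:Hq}, $H_p$ is a linear combination of our $k + 1$
functions on the part of $Z_s$ where every $a_i$ belongs to $A_p$.  Hence
$(\delta_p |A|)^{n + 1} \leq \sum_s m_p(Z_s)$.

Theorem~\ref{thm:sep} now gives
\begin{align}
\frac{10}{T} |A|^{n + 1}
\leq \frac{5}{T} |A|^{n + 1} + (n + 1) X \, T^{50 n^2 (n + k + 1)}.
\end{align}
Since $(n + 1) T/5 \leq T^2$, it follows that $|A|^{n + 1} \leq X \, T^{50
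n^2 (n + k + 2)}$.  Take logarithms and divide by $n + 1$.
\end{proof}

At no extra cost, we can confine $p$ to any fixed set $S$ of primes of
positive upper density, such as the primes in a reduced residue class.  Put
\begin{align}
\Ad_S = \prod_{p \in S} \Zp \Big/ \bigoplus_{p \in S} \Zp,
\end{align}
and let $k_S(A)$ be the dimension of the $\Q$-linear span in $\Ad_S$ of the
finite logarithms of the elements of $A$.

\begin{lemma}
\label{lemma:span}
Let $S$ have upper density $\sigma > 0$, and let $A$ be a nonempty set of
positive integers not exceeding $X$.  Then~\eqref{eq:A} holds with $k =
k_S(A)$, for all integers $n \geq 1$ and
\[
T \geq \max\bigl\{ 20, \ n, \ \log((n + 1) X), \ 10/\sigma \bigr\}.
\]
\end{lemma}

\begin{proof}
Choose a basis of the span, scaled so that the finite logarithm of each $a
\in A$ has integer coordinates $c_1(a), \ldots, c_k(a)$.  Then $\delta_p =
1$ for all large $p \in S$, so $\av(\delta_p^{n + 1}) \geq \sigma \geq
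10/T$.  Hence Proposition~\ref{propn:A} applies.
\end{proof}

\begin{thm}
\label{thm:S}
Let $S$ be a set of primes of positive upper density, and let $X$ be
sufficiently large in terms of $S$.  Let $A$ be a nonempty set of positive
integers not exceeding $X$.
\begin{enumerate}
\item
\label{part:S-count}
If $k_S(A) \leq 1$, then $\log |A| \ll (\log X)^{2/3} (\log\log X)^{1/3}$.

\item
\label{part:S-rank}
If $A$ consists of $t$ multiplicatively independent integers, then
\begin{align}
\label{eq:t}
t \ll \bigl( k_S(A) + \log X \bigr) \cdot \log X \cdot \log(t \log X).
\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
For~\eqref{part:S-count}, apply Lemma~\ref{lemma:span} with
\begin{align}
n = \bigl\lceil (\log X/\log\log X)^{1/3} \bigr\rceil,
\qquad
T = \lceil 2 \log X \rceil.
\end{align}

For~\eqref{part:S-rank}, let $A'$ be the set of products of subsets of $A$.
It has $2^t$ elements, all at most $X^t$.  Finite logarithms turn products
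into sums, so $k_S(A') = k_S(A)$.  Apply Lemma~\ref{lemma:span} to $A'$ and
$X^t$, with $n = \lceil 4 \log X \rceil$ and $T = \lceil 5 t \log X
\rceil$.  This gives
\begin{align}
t \log 2 \leq t/4 + 50 n \bigl( n + k_S(A) + 2 \bigr) \log T,
\end{align}
and~\eqref{eq:t} follows since $\log 2 > 1/4$.
\end{proof}

We can now prove the remaining theorems of the Introduction.  In both
proofs, $S$ is the set of all primes.

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $A$ be the set of primes up to $X$.  Then $t \gg X/\log X$ and $\log(t
\log X) \ll \log X$.  So~\eqref{eq:t} gives $k_S(A) + \log X \gg X/(\log
X)^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wief}]
A set $A$ of exceptional integers has $k_S(A) = 0$.  So
part~\eqref{part:ints} follows from
Theorem~\ref{thm:S}\eqref{part:S-count}.

For~\eqref{part:primes}, suppose that there are $t \geq 1$ exceptional
primes up to $X$.  By~\eqref{eq:t},
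\begin{align}
t \ll (\log X)^2 \log(t \log X).
\end{align}
Since $t \leq X$, this gives $t \ll (\log X)^3$.  Substituting that bound
into the right-hand side gives $t \ll (\log X)^2 \log\log X$.

For~\eqref{part:density}, put $\lambda = \log(2/\varepsilon)$.  We may
assume that $\lambda \leq \log X$, as the bound is otherwise trivial.  Let
$A$ be the set of positive integers $a \leq X$ whose Wieferich primes have
lower density at least $\varepsilon$.  These are exactly the bases for
which the conclusion fails.  Take $k = 0$ in Proposition~\ref{propn:A}, so
that $\delta_p$ is the proportion of bases in $A$ to which $p$ is
Wieferich.  The average of $\delta_p$ over $p \leq P$ is at least
$\varepsilon - o(1)$ as $P \to \infty$.  By convexity, $\av(\delta_p^{n +
1}) \geq \varepsilon^{n + 1}$ for every $n$.  So the proposition applies
with
\begin{align}
n = \bigl\lceil (\lambda^{-1} \log X)^{1/4} \bigr\rceil,
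\qquad
T = \bigl\lceil 20 \, \varepsilon^{-(n + 1)} \log X \bigr\rceil.
\end{align}
Here $\log T \ll n\lambda + \log\log X \ll n\lambda$.  Hence
\[
\log |A| \ll \frac{\log X}{n} + n^3 \lambda
\ll (\log X)^{3/4} \lambda^{1/4}.
\qedhere
\]
\end{proof}

\begin{remark}
The same proofs show that Theorem~\ref{thm:dim} and
parts~\eqref{part:ints} and~\eqref{part:primes} of Theorem~\ref{thm:wief}
hold with $p$ confined to any set $S$ of positive upper density, once $X$
is large in terms of $S$.  Also, those two parts need only $k_S(A) \leq 1$.
So the same bounds apply to the number of bases whose finite logarithm is a
rational element of $\Ad$.
\end{remark}

\begin{remark}
A single exceptional base $a$ supplies only its powers, of which there are
$O(\log X)$ up to $X$.  That is too few for Proposition~\ref{propn:A} to
give a contradiction.  For the same reason, the method does not exclude the
possibility that each base has its own sparse sequence of ranges in which
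Wieferich primes are common.  This is why
Theorem~\ref{thm:wief}\eqref{part:density} concerns upper density.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{Bach}
H.~Bachmann.
\newblock There are infinitely many non-Wolstenholme and non-Wieferich
primes.
\newblock arXiv:2612.09531, 2026.

\bibitem{BeBe}
D.~Bertrand and F.~Beukers.
\newblock \'Equations diff\'erentielles lin\'eaires et majorations de
multiplicit\'es.
\newblock {\em Annales Scientifiques de l'\'Ecole Normale Sup\'erieure},
18:181--192, 1985.

\bibitem{BNZ}
G.~Binyamini, D.~Novikov, and B.~Zak.
\newblock Wilkie's conjecture for Pfaffian structures.
\newblock {\em Annals of Mathematics}, 199:795--821, 2024.

\bibitem{Bost}
J.-B. Bost.
\newblock Algebraic leaves of algebraic foliations over number fields.
\newblock {\em Publications Math\'ematiques de l'IH\'ES}, 93:161--221, 2001.

\bibitem{BFKS}
J.~Bourgain, K.~Ford, S.~V. Konyagin, and I.~E. Shparlinski.
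\newblock On the divisibility of Fermat quotients.
\newblock {\em Michigan Mathematical Journal}, 59:313--328, 2010.

\bibitem{Chud}
D.~V. Chudnovsky and G.~V. Chudnovsky.
\newblock Applications of Pad\'e approximations to the Grothendieck
conjecture on linear differential equations.
\newblock In {\em Number Theory}, volume 1135 of {\em Lecture Notes in
Mathematics}, pages 52--100. Springer, 1985.

\bibitem{EVG}
P.~Elbaz-Vincent and H.~Gangl.
\newblock On poly(ana)logs I.
\newblock {\em Compositio Mathematica}, 130:161--214, 2002.

\bibitem{GrMu}
H.~Graves and M.~Ram Murty.
\newblock The $abc$ conjecture and non-Wieferich primes in arithmetic
progressions.
\newblock {\em Journal of Number Theory}, 133:1809--1813, 2013.

\bibitem{HB}
D.~R. Heath-Brown.
\newblock An estimate for Heilbronn's exponential sum.
\newblock In {\em Analytic Number Theory, Vol.~2}, volume 139 of {\em
Progress in Mathematics}, pages 451--463. Birkh\"auser, 1996.

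\bibitem{Jasw}
M.~Jaswal.
\newblock The largest prime factor of $a^n - b^n$ exceeds $n^{3/2 -
\varepsilon}$ for almost all $n$.
\newblock arXiv:2612.21348, 2026.

\bibitem{Kont}
M.~Kontsevich.
\newblock The $1\tfrac{1}{2}$-logarithm.
\newblock Note, 1995. Appendix to~\cite{EVG}.

\bibitem{Laza}
R.~Lazarsfeld.
\newblock {\em Positivity in Algebraic Geometry I}.
\newblock Springer, 2004.

\bibitem{Lein}
T.~Leinster.
\newblock Entropy modulo a prime.
\newblock {\em Communications in Number Theory and Physics}, 15:279--314,
2021.

\bibitem{Mats}
T.~Matsusaka.
\newblock One of the numbers $Z_{\mathcal{A}}(3)$ and $Z_{\mathcal{A}}(5)$
is non-zero.
\newblock arXiv:2611.36287, 2026.

\bibitem{MaSe}
T.~Matsusaka and S.~Seki.
\newblock Some results on naive transcendence in the ring of integers
modulo infinitely large primes.
\newblock arXiv:2604.25566, 2026.

\bibitem{Mitk}
D.~A. Mit'kin.
\newblock On estimating the number of roots of some congruences by the
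Stepanov method (in Russian).
\newblock {\em Matematicheskie Zametki}, 51:52--58, 1992.

\bibitem{Ogar}
V.~Ogarko.
\newblock More than one third of primes are non-Wieferich.
\newblock arXiv:2612.36233, 2026.

\bibitem{Silv}
J.~H. Silverman.
\newblock Wieferich's criterion and the $abc$-conjecture.
\newblock {\em Journal of Number Theory}, 30:226--237, 1988.

\end{thebibliography}

\end{document}
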